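# A short proof of the Fausk–Isaksen theorem on model structures on pro-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fausk and Isaksen proved that a proper filtered model structure on a category $\mathcal C$ induces a proper model structure on $\operatorname{pro}\mathcal C$. We give a short proof of the full theorem. One formal lemma reduces the two-out-of-three axiom and both properness conditions to five small diagrams in $\mathcal C$. We need no factorization of pro-isomorphisms, no transfinite towers, and no inductive factorization of weak equivalences. The only results quoted are standard facts about reindexing and limits in pro-categories.

## 1. The theorem

Write $i\perp p$ if $i$ has the left lifting property with respect to $p$. Write ${}^\perp M$ and $M^\perp$ for the corresponding classes of maps. We regard a directed set as a category with an arrow $t\to s$ when $t\ge s$. It is *cofinite* if each element has finitely many predecessors.

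**Definition** [FI, §4]. A *proper filtered model structure* on a complete and cocomplete category $\mathcal C$ consists of a directed set $A$ and classes of maps $C_a,W_a,F_a$ for $a\in A$, with
$$C_b\subseteq C_a,\qquad W_b\subseteq W_a,\qquad F_b\supseteq F_a\qquad(b\ge a).$$
Put $T_a=C_a^\perp$, $J_a={}^\perp F_a$, $T=\bigcup_aT_a$ and $F=\bigcup_aF_a$. The following must hold for every $a$.

* **(A1)** There is $b$ such that, if two of $f,g,gf$ lie in $W_b$, then the third lies in $W_a$.
* **(A2)** $C_a,W_a,F_a$ are closed under retracts, $C_a$ under composition and cobase change, and $F_a$ under composition and base change.
* **(A3)** $T_a\subseteq W_a\cap F_a$ and $J_a\subseteq W_a\cap C_a$.
* **(A4)** Every map factors as a $C_a$-map followed by a $T_a$-map, and as a $J_a$-map followed by an $F_a$-map.
* **(A5)** Every $W_a$-map factors, for some $b\ge a$, as a $J_b$-map followed by a $T_b$-map.
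* **(A6)** $W_a$ is closed under cobase change along $C_a$-maps and under base change along $F$-maps.

The objects of $\operatorname{pro}\mathcal C$ are small cofiltered diagrams in $\mathcal C$, and
$$\operatorname{Hom}(X,Y)=\lim_s\operatorname*{colim}_t\operatorname{Hom}(X_t,Y_s).$$
We identify $\mathcal C$ with the full subcategory of constant pro-objects.

Let $M$ be a class of maps of $\mathcal C$. We write $\operatorname{Lw}(M)$ for the class of *essentially levelwise* $M$-maps: the pro-maps isomorphic to a natural transformation with all components in $M$. A *special $M$-map* is a pro-map isomorphic to a natural transformation $X\to Y$, over a cofinite directed set, whose matching maps
$$\mu_s\colon X_s\longrightarrow Y_s\times_{\lim_{t<s}Y_t}\lim_{t<s}X_t$$
all lie in $M$.

**Theorem** (Fausk–Isaksen [FI, Theorem 5.15]). *Let $\mathcal C$ have a proper filtered model structure. Then $\operatorname{pro}\mathcal C$ has a proper model structure whose cofibrations, weak equivalences and fibrations are*
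$$\mathbf C=\bigcap_a\operatorname{Lw}(C_a),\qquad \mathbf W=\bigcap_a\operatorname{Lw}(W_a),\qquad \mathbf F=\{\text{retracts of special $F$-maps}\}.$$

As in [FI], factorizations are not required to be functorial.

We use the following standard facts, all of which are also used in [FI].

* **(P1)** For a finite poset $D$, the canonical functor $\operatorname{pro}(\mathcal C^D)\to(\operatorname{pro}\mathcal C)^D$ is an equivalence ([AM, App. §3], [M]; see [I2, §3]).
* **(P2)** Finite limits and colimits of level diagrams are computed levelwise [AM, App. §4]. In particular, $\mathcal C\to\operatorname{pro}\mathcal C$ preserves them. Since $\mathcal C$ is complete and cocomplete, so is $\operatorname{pro}\mathcal C$ [I1, Proposition 11.1].
* **(P3)** Every small cofiltered category receives a cofinal functor from a cofinite directed set [SGA4, I.8.1.6]. Cofinal reindexing does not change a pro-object up to isomorphism.

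We also use the usual *retract argument*. If $f=pi$ and $f\perp p$, then $f$ is a retract of $i$. If instead $i\perp f$, then $f$ is a retract of $p$.

## 2. Earlier proofs and what is new

When $A$ is a point, the theorem gives the strict model structure. This is due to Edwards and Hastings [EH] under a niceness hypothesis, and to Isaksen [I3] for proper model categories. The proof in [FI] adapts Isaksen's and imports several of his results. It is the only proof I know in the filtered generality.

In the unfiltered setting, Barnea and Schlank gave general forms of the factorization and lifting arguments [BS1] and of the two-out-of-three argument [BS2, Proposition 3.7]. The latter still rests on Isaksen's factorization of pro-isomorphisms. The constructions of Barnea [B] and Blom–Moerdijk [BM] use simplicial structure, which is not assumed here.

The central difficulty is that two maps in one diagram may need different level representations to display their levelwise properties. The known proofs join these representations by a pro-isomorphism and then modify whole inverse systems. **The new step is Lemma 2, which reduces this problem to factoring a single map of finite diagrams in $\mathcal C$.** No naturality in the index has to be arranged. The same viewpoint gives a direct proof that acyclic cofibrations have the required lifting property.

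| Step | Proof in [FI] | Proof here |
|---|---|---|
| Two-out-of-three | Adapts [I3, Lemmas 3.2, 3.5, 3.6], factoring a pro-isomorphism into two pro-isomorphisms over a quotient of a category of chains | Lemma 2 and three diagrams in $\mathcal C$ |
| Properness | A separate argument imported from [I3, §4] | Lemma 2 and two diagrams in $\mathcal C$ |
| Retracts | Imports [I2, Theorem 5.5], which uses level representations of infinite diagrams | Immediate from Lemma 1 |
| Lifting for acyclic cofibrations | A further matching-object induction, with a two-out-of-three estimate at each stage (Proposition 5.11) | Two successive lifts |
| Special maps | Transfinite towers [I3, Proposition 5.2] and a separate decomposition of matching limits (Lemma 2.3) | One induction |

Several ingredients are known, and all are proved below. Lemma 1 is the pro-version of a familiar criterion for filtered colimits; see [CB] and compare [FI, Lemma 3.1]. Raptis and Rosický [RR] use such a criterion to study accessibility of weak equivalences. The pullbacks and pushouts in Proposition 3 are Isaksen's [I3], performed here on objects of $\mathcal C$ rather than on inverse systems. Lemma 4(a) is the construction of [EH], [I3] and [FI]. The induction in Lemma 4(c) is Isaksen's, in the form given in [BS1].

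## 3. Approximations

Let $\mathcal D$ be any category and $M$ a class of its objects. Write $\operatorname{Lw}(M)$ for the class of pro-objects isomorphic to one with all levels in $M$. By (P1), this notation applies to diagrams in $\operatorname{pro}\mathcal C$ indexed by a finite poset, and for arrows it agrees with §1.

An *approximation* of $X\in\operatorname{pro}\mathcal D$ is a map $X\to B$ with $B\in\mathcal D$.

**Lemma 1.** *A pro-object $X$ lies in $\operatorname{Lw}(M)$ if and only if every approximation of $X$ factors through an object of $M$. In particular, $\operatorname{Lw}(M)$ is closed under retracts.*

*Proof.* Every approximation of a pro-object factors through one of its levels. This proves necessity.

Conversely, by (P3) we may index $X$ by a directed set $I$. Replacing $I$ by $I\times\mathbb N$, we may assume it has no maximal element. Apply the hypothesis to each projection $X\to X_s$. This gives an index $t(s)>s$ and a factorization of the structure map
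$$X_{t(s)}\to Y_s\to X_s,\qquad Y_s\in M.$$
Declare $s'\succ s$ when $s'\ge t(s)$. This is a directed strict partial order on $I$. For $s'\succ s$, define $Y_{s'}\to Y_s$ to be
$$Y_{s'}\to X_{s'}\to X_{t(s)}\to Y_s.$$
Then $Y_{s'}\to Y_s\to X_s$ equals $Y_{s'}\to X_{s'}\to X_s$. It follows that $Y$ is a pro-object indexed by $(I,\succ)$, and that the maps $X_{t(s)}\to Y_s$ and $Y_s\to X_s$ define pro-maps $X\to Y$ and $Y\to X$. Their composites are represented by the structure maps $X_{t(s)}\to X_s$ and $Y_{t(s)}\to Y_s$. Hence $X\cong Y$.

Finally, suppose $X\to X'\to X$ is the identity and $X'\in\operatorname{Lw}(M)$. Any approximation $X\to B$ equals $X\to X'\to X\to B$, so it factors through an object of $M$. ∎

**Lemma 2** (two-edge principle). *Let $e,e'$ be non-identity arrows of a finite poset $D$. Let $M,M'$ be classes of maps of $\mathcal C$, and let $N$ be a class of $D$-diagrams in $\mathcal C$. Suppose that*

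> *every map $S'\to S$ in $\mathcal C^D$ with $S'(e')\in M'$ and $S(e)\in M$ factors through a diagram in $N$.*

*Then every diagram $X\colon D\to\operatorname{pro}\mathcal C$ with $X(e')\in\operatorname{Lw}(M')$ and $X(e)\in\operatorname{Lw}(M)$ lies in $\operatorname{Lw}(N)$.*

*Proof.* Let $X\to B$ be an approximation, with $B\in\mathcal C^D$, and write $e\colon x\to y$. By Lemma 1, the square $X(e)\to B(e)$ factors through some $m\colon P\to Q$ in $M$. Insert $m$ into $B$ by pulling back:
$$S(d)=\begin{cases}
B(d)\times_{B(x)}P&\text{if there is an arrow }d\to x,\\
B(d)\times_{B(y)}Q&\text{if there is an arrow }d\to y\text{ but none }d\to x,\\
B(d)&\text{otherwise.}
\end{cases}$$
The arrows of $B$, the map $m$ and the projections make $S$ a $D$-diagram over $B$ with $S(e)=m$. These pullbacks are also pullbacks in $\operatorname{pro}\mathcal C$, so the maps $X(x)\to P$ and $X(y)\to Q$ give a factorization $X\to S\to B$.

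Apply the same construction to the approximation $X\to S$ and the arrow $e'$. We obtain
$$X\to S'\to S\to B,\qquad S'(e')\in M',\quad S(e)\in M.$$
The middle map factors through a diagram in $N$. Now apply Lemma 1 with $\mathcal D=\mathcal C^D$. ∎

## 4. Two-out-of-three and properness

**Proposition 3.**

(a) *$\mathbf W$ has the two-out-of-three property.*

(b) *For each $a$, the class $\operatorname{Lw}(W_a)$ is closed under base change along $\operatorname{Lw}(F)$ and under cobase change along $\operatorname{Lw}(C_a)$.*

*Proof.* (a) Fix $a$. Choose $b$ for $a$ as in (A1), and then $c$ for $b$ in the same way. Since the classes $W_a$ decrease, we may take $c\ge b\ge a$.

Let $N$ be the class of composable pairs $(f,g)$ in $\mathcal C$ with $f,g,gf\in W_a$. A pair belongs to $N$ as soon as two of these three maps lie in $W_b$. Consider a map in $\mathcal C$ of composable pairs
$$S'=(X'\xrightarrow{f'}Y'\xrightarrow{g'}Z')\ \longrightarrow\ S=(X\xrightarrow{f}Y\xrightarrow{g}Z).$$
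In each of three cases we factor it through a member of $N$, shown as the middle row. All unspecified arrows come from the universal properties.

*Case 1: $g',f\in W_c$.* Factor $Y'\to Y$ as a $C_c$-map $Y'\to E$ followed by a $T_c$-map, and form
$$\begin{array}{ccccc}
X'&\to&Y'&\to&Z'\\
\downarrow&&\downarrow&&\downarrow\\
X\times_YE&\to&E&\to&E\amalg_{Y'}Z'\\
\downarrow&&\downarrow&&\downarrow\\
X&\to&Y&\to&Z.
\end{array}$$
Since $T_c\subseteq F$, both arrows of the middle row lie in $W_c$ by (A6).

*Case 2: $g'f',g\in W_c$.* Factor $Z'\to Z$ as a $J_c$-map $Z'\to E$ followed by an $F_c$-map, and form
$$\begin{array}{ccccc}
X'&\to&Y'&\to&Z'\\
\|&&\downarrow&&\downarrow\\
X'&\to&Y\times_ZE&\to&E\\
\downarrow&&\downarrow&&\downarrow\\
X&\to&Y&\to&Z.
\end{array}$$
The second arrow of the middle row lies in $W_c$ by (A6). The composite of that row is $X'\to Z'\to E$. By (A3) this is a composite of two $W_c$-maps, so it lies in $W_b$.

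*Case 3: $f',gf\in W_c$.* Factor $X'\to X$ as a $C_c$-map $X'\to E$ followed by a $T_c$-map, and form
$$\begin{array}{ccccc}
X'&\to&Y'&\to&Z'\\
\downarrow&&\downarrow&&\downarrow\\
E&\to&E\amalg_{X'}Y'&\to&Z\\
\downarrow&&\downarrow&&\|\\
X&\to&Y&\to&Z.
\end{array}$$
The first arrow of the middle row lies in $W_c$ by (A6). The composite of that row is $E\to X\to Z$, which lies in $W_b$ as in Case 2.

The three cases cover the three choices of two maps out of three. By Lemma 2, if two maps of a commutative triangle in $\operatorname{pro}\mathcal C$ lie in $\operatorname{Lw}(W_c)$, then all three lie in $\operatorname{Lw}(W_a)$. Since $a$ was arbitrary, (a) follows.

(b) A map of cospans in $\mathcal C$
$$(X'\xrightarrow{w}Z'\leftarrow Y')\longrightarrow(X\to Z\xleftarrow{p}Y),\qquad w\in W_a,\quad p\in F,$$
factors through $X'\xrightarrow{w}Z'\leftarrow Z'\times_ZY$, whose legs lie in $W_a$ and $F$ by (A2). By Lemma 2, a cospan with legs in $\operatorname{Lw}(W_a)$ and $\operatorname{Lw}(F)$ is therefore isomorphic to one with legs levelwise in $W_a$ and $F$. Take its pullback levelwise and apply (A6).

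Similarly, a map of spans in $\mathcal C$
$$(Y'\xleftarrow{i}X'\to Z')\longrightarrow(Y\leftarrow X\xrightarrow{w}Z),\qquad i\in C_a,\quad w\in W_a,$$
factors through $Y'\amalg_{X'}X\leftarrow X\xrightarrow{w}Z$, whose legs lie in $C_a$ and $W_a$. Apply Lemma 2, take the pushout levelwise, and use (A6). ∎

## 5. Special maps

Let $(L_a,R_a)_{a\in A}$ be either $(C_a,T_a)_{a\in A}$ or $(J_a,F_a)_{a\in A}$. In both cases $L_a$ decreases, $R_a$ increases, and $R_a=L_a^\perp$. For $F_a$, the last equality follows from (A4), the retract argument and (A2). Put
$$R=\bigcup_aR_a,\qquad \mathbf L=\bigcap_a\operatorname{Lw}(L_a),\qquad \mathbf R=\{\text{retracts of special $R$-maps}\}.$$

**Lemma 4.**

(a) *Every pro-map factors as a map in $\mathbf L$ followed by a special $R$-map.*

(b) *$\mathbf L\perp R$.*

(c) *If $i$ is a pro-map and $i\perp R$, then $i\perp\mathbf R$.*

(d) *$\mathbf R\subseteq\operatorname{Lw}(R)$.*

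*Proof.* (a) Represent the map by a natural transformation $X\to Y$ over a cofiltered category $I$. By (P3), choose a cofinal functor $K\to I\times A$ with $K$ a cofinite directed set. Both components are cofinal. Reindex along the first, and call the second $\varphi\colon K\to A$.

By induction on the number of predecessors of $s\in K$, use (A4) to factor the canonical map from $X_s$ as
$$X_s\xrightarrow{\ i_s\ }Z_s\xrightarrow{\ \mu_s\ }Y_s\times_{\lim_{t<s}Y_t}\lim_{t<s}Z_t,\qquad i_s\in L_{\varphi(s)},\quad \mu_s\in R_{\varphi(s)}.$$
The maps $\mu_s$ define a pro-object $Z$ and a special $R$-map $Z\to Y$. For each $a$, we have $i_s\in L_a$ on the cofinal subset $\{s:\varphi(s)\ge a\}$. Thus $X\to Z$ lies in $\mathbf L$.

(b) A square from $i\in\mathbf L$ to $r\in R_a$ is an approximation of $i$. By Lemma 1 it factors as $i\to l\to r$ with $l\in L_a$. A lift in the square $l\to r$ gives a lift in the original square.

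(c) and (d). Both conclusions pass to retracts, by Lemma 1 in the case of (d). So let $p\colon X\to Y$ be a natural transformation over a cofinite directed set $K$, with matching maps $\mu_s\in R$.

Let $K'\subseteq K$ be downward closed, and let $i\colon U\to V$ be a pro-map with $i\perp\mu_s$ for all $s\in K'$. We claim that every compatible family of squares $i\to p_s$, for $s\in K'$, has a compatible family of lifts $V\to X_s$.

Suppose the lifts have been chosen for all $t<s$. Together with $V\to Y_s$, they give a map
$$V\to Y_s\times_{\lim_{t<s}Y_t}\lim_{t<s}X_t.$$
This map and $U\to X_s$ form a square $i\to\mu_s$. Any lift in it is a lift for $i\to p_s$ compatible with the earlier ones. The claim follows by induction.

Taking $K'=K$ proves (c). For (d), fix $s$ and take the finite set $K'=\{t:t\le s\}$. Choose $a$ with $\mu_t\in R_a$ for all $t\le s$. A square $i\to p_s$ determines a compatible family over $K'$, so the claim gives $i\perp p_s$ for every $i\in L_a$. Hence $p_s\in L_a^\perp=R_a$. ∎

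## 6. Proof of the theorem

Put $\mathbf J=\bigcap_a\operatorname{Lw}(J_a)$, and let $\mathbf T$ be the class of retracts of special $T$-maps. Lemma 4 applies to the pairs $(\mathbf C,\mathbf T)$ and $(\mathbf J,\mathbf F)$.

*Limits, retracts and two-out-of-three.* Limits and colimits exist by (P2). The classes $\mathbf C$ and $\mathbf W$ are closed under retracts by Lemma 1, and $\mathbf F$ is by definition. Two-out-of-three is Proposition 3(a).

*Factorizations.* By (A3), $\mathbf J\subseteq\mathbf C\cap\mathbf W$ and $\mathbf T\subseteq\mathbf F$. Also $T\subseteq W_a$ for every $a$, since $T_b\subseteq T_c\subseteq W_c\subseteq W_a$ whenever $c\ge a,b$. Thus $\mathbf T\subseteq\mathbf W$ by Lemma 4(d). Lemma 4(a) now supplies both factorizations.

*Acyclic cofibrations lift against fibrations.* Let $i\colon U\to V$ lie in $\mathbf C\cap\mathbf W$. By Lemma 4(c), it suffices to find a lift in a square from $i$ to a map $p\colon X\to Y$ in some $F_a$. By Lemma 1, the square factors as
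$$\begin{array}{ccccc}
U&\to&P&\to&X\\
{\scriptstyle i}\downarrow&&{\scriptstyle w}\downarrow&&{\scriptstyle p}\downarrow\\
V&\to&Q&\to&Y
\end{array}\qquad\text{with }w\in W_a.$$
By (A5), $w$ is a composite $P\xrightarrow{j}E\xrightarrow{q}Q$ with $j\in J_b\subseteq J_a$ and $q\in T$. Since $i\in\mathbf C$, Lemma 4(b) gives a lift $V\to E$ in the square $i\to q$. Since $j\perp p$, there is a lift $E\to X$ in the square $j\to p$. The composite $V\to E\to X$ is the required lift.

*Cofibrations lift against acyclic fibrations.* Let $p\in\mathbf F\cap\mathbf W$, and factor it as $p=qi$ with $i\in\mathbf C$ and $q\in\mathbf T$. By two-out-of-three, $i\in\mathbf W$, so $i\perp p$ by the previous step. Hence $p$ is a retract of $q$ and lies in $\mathbf T$. Therefore $\mathbf C\perp p$ by Lemma 4(b) and (c).

*Properness.* We have $\mathbf F\subseteq\operatorname{Lw}(F)$ by Lemma 4(d), and $\mathbf C\subseteq\operatorname{Lw}(C_a)$ for every $a$. Proposition 3(b), applied for every $a$, gives right and left properness. ∎

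**Remark.** The proof also recovers the descriptions of the acyclic maps in [FI, Propositions 5.11–5.13]. We showed that $\mathbf F\cap\mathbf W=\mathbf T$ and that $\mathbf J\subseteq\mathbf C\cap\mathbf W\subseteq{}^\perp F$, where the last class is taken in $\operatorname{pro}\mathcal C$. Lemma 4(a) and (c), the retract argument and Lemma 1 give ${}^\perp F\subseteq\mathbf J$. So these three classes coincide.

## References

Where an arXiv number is given, result numbers refer to the arXiv version.

[AM] M. Artin and B. Mazur, *Etale Homotopy*, Lecture Notes in Math. 100, Springer, 1969.

[B] I. Barnea, *The two out of three property in ind-categories and a convenient model category of spaces*, arXiv:1507.08709.

[BS1] I. Barnea and T. M. Schlank, *Functorial factorizations in pro categories*, arXiv:1305.4607.

[BS2] I. Barnea and T. M. Schlank, *Model structures on ind-categories and the accessibility rank of weak equivalences*, arXiv:1407.1817.

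[BM] T. Blom and I. Moerdijk, *Simplicial model structures on pro-categories*, arXiv:2009.07539.

[CB] W. Crawley-Boevey, *Locally finitely presented additive categories*, Comm. Algebra 22 (1994), 1641–1674.

[EH] D. A. Edwards and H. M. Hastings, *Čech and Steenrod Homotopy Theories with Applications to Geometric Topology*, Lecture Notes in Math. 542, Springer, 1976.

[FI] H. Fausk and D. C. Isaksen, *Model structures on pro-categories*, Homology Homotopy Appl. 9 (2007), 367–398; arXiv:math/0511057.

[I1] D. C. Isaksen, *A model structure on the category of pro-simplicial sets*, Trans. Amer. Math. Soc. 353 (2001), 2805–2841.

[I2] D. C. Isaksen, *Calculating limits and colimits in pro-categories*, Fund. Math. 175 (2002), 175–194; arXiv:math/0106094.

[I3] D. C. Isaksen, *Strict model structures for pro-categories*, in *Categorical Decomposition Techniques in Algebraic Topology*, Progr. Math. 215, Birkhäuser, 2004, 179–198; arXiv:math/0108189.

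[M] C. V. Meyer, *Approximation filtrante de diagrammes finis par Pro-C*, Ann. Sci. Math. Québec 4 (1980), 35–57.

[RR] G. Raptis and J. Rosický, *The accessibility rank of weak equivalences*, arXiv:1403.3042.

[SGA4] M. Artin, A. Grothendieck and J.-L. Verdier, *Théorie des topos et cohomologie étale des schémas*, Tome 1, Lecture Notes in Math. 269, Springer, 1972.
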